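# Causality and conductivity beyond infinite dimensions: Hubbard-type models with 1/d corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections of order $1/d$ to dynamical mean-field theory are constructed for lattice fermions with any on-site two-body interaction and a nearest-neighbor interaction. A $\Phi$-derivable treatment of these corrections with guaranteed non-negative spectra has been available for spinless fermions, whose self-energy is real at $d=\infty$. Its analogue for the Hubbard model is known to violate causality. Here the $Z=2d$ bonds of a site are represented by one embedded dimer whose inter-site lines are amplified by $Z^{1/4}$. The amplification is produced by an average over a Bloch phase, which preserves positivity. The scheme is $\Phi$-derivable, and it is proved to have a causal solution for all dimensions, couplings and positive temperatures. In every order of perturbation theory it yields the Green function, the grand potential and the current response up to an error $O(Z^{-3/2})$. It therefore contains the complete $1/d$ correction, including the vertex corrections to the conductivity, with or without two-sublattice order.

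## I. Introduction

In infinite dimensions the self-energy of correlated lattice fermions is local [1], and the lattice problem reduces to a self-consistent impurity model [2]. The natural next step is the correction of order $1/d$. A useful approximation containing it should derive from a generating functional $\Phi$ [3]. It should also be causal, i.e. free of negative spectral weight.

Uhrig [4] showed that the first property does not imply the second. He proved that an expansion of the self-energy has the correct sign in the lowest order in which it acquires an imaginary part. For spinless fermions this order is $1/d$. He thereby justified a self-consistent $1/d$ scheme [4,5] and obtained the conductivity in the charge density wave. His theorem does not apply if the self-energy is complex already at $d=\infty$, and he left the Hubbard model open.

The aim of the present work is to remove this restriction. The Hamiltonian on the hypercubic lattice is

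$$
H=-\frac{t}{\sqrt Z}\sum_{i}\sum_{\mu=1}^d\left(e^{iA}c^\dagger_{i+\hat\mu}c_i+{\rm h.c.}\right)+\sum_i\left(c_i^\dagger E_ic_i+W_i\right)+\frac UZ\sum_{\rm bonds}n_in_j . \tag{1}
$$

The operator $c_i$ has $m$ components, and $W_i$ is a number-conserving on-site two-body interaction. The Hermitian matrix $E_i$ contains the chemical potential and staggered fields. It takes the values $E_1,E_2$ on the two sublattices. The uniform vector potential $A$ points along the body diagonal and may depend on time. The model of Ref. [4] is the case $m=1$, $W=0$. The Hubbard model is the case $m=2$, $W=U_0n_\uparrow n_\downarrow$, $U=0$.

Section II introduces the scheme and gives the theorems on its causality and its accuracy. Section III sets up the Bethe–Salpeter equation, and Sec. IV gives the result for the conductivity. The scope of the findings is discussed in Sec. V. The longer derivations are in the appendices.

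Throughout, $T=1/\beta>0$, and $\hbar$, $k_B$, the charge and the lattice constant are unity. The integral $\int dk$ over the full Brillouin zone is normalized. A matrix function $F(z)$ is called *causal* if it is analytic for ${\rm Im}\,z>0$ and ${\rm Im}\,F:=(F-F^\dagger)/2i\le0$ there.

## II. Causal self-consistent extension of $Z=\infty$

A propagator between neighbors is of order $Z^{-1/2}$. An interaction line $V=U/Z$ counts like two such propagators. Consider a diagram of $\Phi$, other than the Hartree diagram, whose vertices occupy two adjacent sites. Let $w$ be the number of lines crossing between the sites, counted in this way. Then $w$ is even and at least four, and the diagram contributes $Z\cdot Z^{-w/2}$ per site. The correction of order $1/Z$ consists of the diagrams with $w=4$ (Appendix A).

The pair scheme [2,6] collects all two-site diagrams in

$$
\Phi_{\rm pair}=(1-Z)\sum_i\Phi_1+\sum_{\rm bonds}\Phi_2 , \tag{2}
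$$

where $\Phi_1$ and $\Phi_2$ are the functionals of one and of two sites. The subtraction endangers positivity. Causal solutions have been found numerically in special cases [7], and the role of the iteration procedure has been examined [8]. Biroli, Parcollet and Kotliar proved, however, that the pair scheme is not causal [9]. Its larger relatives develop acausal baths as well [10].

The dynamical cluster approximation (DCA) [11] and cellular dynamical mean-field theory (CDMFT) [12] are causal and $\Phi$-derivable, but they are not expansions in $1/d$. A cellular cluster of $N_c$ sites contains at most $N_c-1$ of the $Z$ bonds of a site, so it misses the $1/Z$ term for $Z\to\infty$. Diagrammatic extensions [13] contain nonlocal terms of this order without a guarantee of causality. A modified cavity construction [14] restores a causal bath, but gives up the stationarity condition that equates the impurity and lattice propagators. A review is given in Ref. [15]. No scheme seems to be known which is causal, $\Phi$-derivable and exact through order $1/d$ for the Hubbard model.

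The idea used here is to keep a single bond per site and to multiply each crossing line by

$$
\kappa=Z^{1/4}. \tag{3}
$$

The diagrams with $w=4$ then receive their correct weight $\kappa^4=Z$, and nothing has to be subtracted. One cannot simply multiply the off-diagonal part of a causal matrix by $\kappa>1$, since this destroys positivity in general. But the nearest-neighbor propagator is the average of $G_k$ with the factor

$$
u_k=\frac1d\sum_{\mu}e^{ik_\mu},
$$

which is only of order $Z^{-1/2}$ in almost all of the Brillouin zone. There, $\kappa u_k$ still lies in the unit disk and can be written as the mean value of a pure phase.

### A. Resulting equations and one-particle results

Propagators are $2\times2$ block matrices in the sublattice index. The free one is

$$
G_{0k}^{-1}=z-E-\varepsilon_k\sigma_x,\qquad \varepsilon_k=-\frac{2t}{\sqrt Z}\sum_\mu\cos(k_\mu-A),
$$

with $E={\rm diag}(E_1,E_2)$. For time-dependent $A$, inverses are meant as inverses of kernels in time.

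To each $k$ a random phase $\theta$ is attached,

$$
\eta_k=\frac{\kappa u_k}{\max(1,\kappa|u_k|)},\qquad \theta=\arg\eta_k\pm\arccos|\eta_k| . \tag{4}
$$

The two signs have equal probability, so the mean of $e^{i\theta}$ is $\eta_k$. Angular brackets denote the average over $k$ and $\theta$. With $R_\theta={\rm diag}(1,e^{i\theta})$ we define

$$
h_{k\theta}=\varepsilon_kR_\theta\sigma_xR_\theta^\dagger,\qquad G_{k\theta}=(z-E-h_{k\theta}-S)^{-1},\qquad \bar G=\langle G_{k\theta}\rangle . \tag{5}
$$

The self-energy $S(z)$ comes from a two-site impurity model with the interaction

$$
W_1+W_2+U'n_1n_2,\qquad U'=\kappa^2V=U/\sqrt Z . \tag{6}
$$

Its one-body part is $E+\langle h\rangle$ plus the remaining Hartree potential $(U-U')\,{\rm diag}(\bar n_2,\bar n_1)$, where $\bar n_{1,2}$ are the densities. This potential is counted as part of $S$. The hybridization function $\Delta$ and the self-energy are linked by

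$$
\bar G^{-1}=z-E-\langle h\rangle-\Delta-S=G_{\rm imp}^{-1}. \tag{7}
$$

In the iteration, the first equality determines $\Delta$ from $S$. The second determines $S$ from the solution of the impurity model. All quantities depend on $k$ only through the complex number $u_k$, so the average is a two-dimensional integral in any $d$.

Equations (4)–(7) are the stationarity conditions of the Baym–Kadanoff functional, per two sites,

$$
\beta\Omega=\Big\langle{\rm Tr}\ln(-G_{k\theta})-{\rm Tr}\big[(z-E-h_{k\theta})G_{k\theta}-1\big]\Big\rangle+\Phi_2[\bar G]+(U-U')\int_0^\beta d\tau\,\bar n_1\bar n_2 . \tag{8}
$$

Here $\Phi_2$ is the skeleton functional for the interaction (6). The scheme is thus $\Phi$-derivable on the one-particle space labeled by $(k,\theta)$, and it is thermodynamically consistent [3].

The lattice Green function is obtained by undoing the rotation. Let $G^+_k$ be the $\theta$-average of $R_\theta^\dagger G_{k\theta}R_\theta$. Let $G_k^-$ be the same quantity for the reversed dimer, for which $u_{-k}$ replaces $u_k$ in (4). Then

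$$
G^{\rm D}_k=\tfrac12\left(G^+_k+G^-_k\right), \tag{9}
$$

and the grand potential is averaged likewise. The substitution $k\to-k$ gives $G_k^-[A]=G^+_{-k}[-A]$, so only one dimer has to be solved in equilibrium. Without interaction $G_k^{\rm D}=G_{0k}$, so the true finite-dimensional density of states is used.

The freedom to interleave the regions over which one averages is known from the DCA [16], and a dimer in an infinite-dimensional medium was studied in Ref. [17]. Two familiar schemes also have the form (5). The choice $\theta=k_1$ gives a two-site CDMFT, for which $\kappa=1$. The choice $\theta=0$ or $\pi$ according to the sign of $\varepsilon_k$ gives a two-patch DCA [18], whose inter-site propagator is of order one, corresponding to $\kappa\sim Z^{1/2}$. The new ingredients are the intermediate value (3) and its realization (4).

Causality rests on the following fact, which also underlies the causality of the cluster schemes [11,12].

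**Lemma 1.** *If matrices $M_a$ satisfy ${\rm Im}\,M_a\ge\Gamma>0$, then ${\rm Im}\,\langle M_a^{-1}\rangle^{-1}\ge\Gamma$ for every probability average over $a$.*

For the proof put $G_a=M_a^{-1}$ and $\bar G=\langle G_a\rangle$. Then

$$
-{\rm Im}\,\bar G=\langle G_a^\dagger({\rm Im}\,M_a)G_a\rangle\ge\langle G_a^\dagger\Gamma G_a\rangle\ge\bar G^\dagger\Gamma\bar G .
$$

The last step holds because $\langle(G_a-\bar G)^\dagger\Gamma(G_a-\bar G)\rangle\ge0$. Multiplication by $(\bar G^\dagger)^{-1}$ from the left and $\bar G^{-1}$ from the right gives the assertion.

**Theorem 1.** *Let $A=0$, and let $d$, $T>0$ and all couplings be arbitrary. The iteration of (7) maps a causal bath to a causal bath, and it has a causal fixed point. At every step and for every $k$, the Green function $G_k^{\rm D}$ and the self-energy $G_{0k}^{-1}-(G_k^{\rm D})^{-1}$ are causal.*

An impurity model with a causal bath has a causal self-energy $S$ [19,20], and $S=o(z)$ for $z\to i\infty$. Lemma 1 with $\Gamma={\rm Im}\,z-{\rm Im}\,S$ gives ${\rm Im}\,\Delta\le0$ for the new bath. Expanding (5) in $h-\langle h\rangle$ gives

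$$
z\Delta(z)\to\langle h^2\rangle-\langle h\rangle^2\le t^2\qquad(z\to i\infty). \tag{10}
$$

Hence $\Delta$ again describes a physical bath of finite weight. Lemma 1 with $\Gamma={\rm Im}\,z$, applied to the average (9), gives the statement on the lattice quantities. The fixed point is obtained in Appendix C.

As in Refs. [1,4,6], the accuracy in $1/Z$ is understood order by order in perturbation theory. Multiply $W$ and $U$ by $\lambda$, and expand in $\lambda$ and in a bounded field $A$. Times run over the imaginary interval, to which a real-time contour of fixed length may be attached.

We write $X_k=O(Z^{-p})$ if every coefficient of the expansion obeys, for every finite $q$,

$$
\sup_{\rm times}\Big(\int dk\,|X_k|^q\Big)^{1/q}\le C\,Z^{-p}. \tag{11}
$$

The constant $C$ may depend on $q$, the order and the parameters, but not on $d$. Instantaneous parts of self-energies are bounded separately.

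**Theorem 2.** *Let $G_k$ be the exact Green function of (1). Then $G_k^{\rm D}-G_k=O(Z^{-3/2})$. The grand potential per site is also reproduced up to $O(Z^{-3/2})$.*

The proof is given in Appendices A and B. The fields $E_1$ and $E_2$ are arbitrary, and a staggered counterterm may be added to $E$ and expanded like $A$. The theorem therefore also covers the expansion about a charge density wave or an antiferromagnet at fixed order parameter [21].

A solvable case shows the mechanism at work. For spinless fermions at half filling and $t=0$, the model is the Ising antiferromagnet with $J=U/4Z$. The dimer has the coupling $J'=\sqrt Z\,J$ and the staggered susceptibility $\beta(1+\tanh\beta J')$ per site. Its external mean-field coupling is $ZJ-J'$. With $x=ZJ/T_c$, the transition occurs at

$$
x\,(1-Z^{-1/2})\left[1+\tanh(xZ^{-1/2})\right]=1,\qquad x=1+\frac1Z-\frac23Z^{-3/2}+\dots \tag{12}
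$$

The exact expansion is $x=1+1/Z+O(Z^{-2})$ [22]. The ordinary cellular dimer, with $J'=J$, gives $x=1+O(Z^{-2})$ and loses the correction altogether.

The remainder $Z^{-3/2}$ seen in (12) cannot be removed by amplifying the bonds of larger clusters of fixed size. Suppose that clusters are mixed with non-negative weights, and that each site has at most $N_c-1$ bonds $b$ with amplification factors $\kappa_b\ge0$. Two-site diagrams with $w$ crossing lines then have the weight $M_w$, the average of $\sum_b\kappa_b^w$ over the sites. The exact weight is $Z$ for every $w$. Hölder's inequality gives

$$
M_4\le(N_c-1)^{1/3}M_6^{2/3}.
$$

Thus $M_4=Z$ forces $M_6\ge Z^{3/2}(N_c-1)^{-1/2}$, and the diagrams with $w=6$ enter in order $Z^{-3/2}$ if $N_c$ is bounded. They can have their exact weight only if $N_c>Z$.

## III. Conductivity: Foundations

Let $I=\partial H/\partial A$ per site. Up to its sign, this is the sum of the currents along the $d$ axes. By the stationarity of (8),

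$$
I(\tau)=\tfrac12\big\langle{\rm tr}\,v_{k\theta}\,G_{k\theta}(\tau,\tau^+)\big\rangle,\qquad v_{k\theta}=\frac{\partial h_{k\theta}}{\partial A}. \tag{13}
$$

The two orientations of the dimer satisfy $I^-[A]=-I^+[-A]$. They therefore have the same linear response $K=\delta I/\delta A$. Cubic symmetry of the lattice problem relates $K$ to the conductivity along one axis,

$$
\sigma(\omega)=\frac{i}{d\,\omega}K(\omega). \tag{14}
$$

The kernel follows from linearizing (5),

$$
\delta G_{k\theta}=G_{k\theta}\left(v_{k\theta}\,\delta A+\delta S\right)G_{k\theta},\qquad \delta S=\Xi\,\delta\bar G . \tag{15}
$$

Here $\Xi=\delta S/\delta\bar G$ is the irreducible vertex of the dimer, including the Hartree term. Define the linear maps

$$
\Pi X=\langle GXG\rangle,\qquad b\,\delta A=\langle G\,v\,\delta A\,G\rangle,\qquad b^TX=\langle{\rm tr}\,v\,GXG\rangle .
$$

Averaging (15) gives the Bethe–Salpeter equation $\delta\bar G=b\,\delta A+\Pi\,\Xi\,\delta\bar G$, which involves only the two sites of the dimer. Since $\partial_A^2\varepsilon_k=-\varepsilon_k$, one obtains

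$$
K=-E_{\rm kin}+\chi,\qquad \chi=\tfrac12\langle{\rm tr}\,vGvG\rangle+\tfrac12\,b^T\,\Xi\,(1-\Pi\,\Xi)^{-1}\,b , \tag{16}
$$

where $E_{\rm kin}$ is the kinetic energy per site. These equations hold with and without sublattice order.

Uniform gauge invariance is preserved exactly. A constant $A$ shifts every component of $k$ by $A$. This shift multiplies $u_k$ by $e^{iA}$, so by (4) it shifts $\theta$ by $A$. If $S$ solves the equations at $A=0$, then $R_ASR_A^\dagger$ solves them at constant $A$, and $\bar G$ is rotated in the same way. This is consistent because the interaction (6) is invariant under $c_2\to e^{iA}c_2$.

The current (13) is unchanged along this family of solutions. The static response therefore vanishes, which means

$$
\chi(0)=E_{\rm kin} \tag{17}
$$

in every dimension and at any coupling. This is the identity from which the f-sum rule is obtained in Ref. [4]. It excludes a spurious superconducting term in (14).

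## IV. Conductivity: Results

The kernel $K$ is of order one, since it sums over $d$ directions. Its first correction is of order $1/Z$.

**Theorem 3.** *In the sense of (11), the current $I[A]$ of the scheme, averaged over the two orientations, differs from the exact one by $O(Z^{-3/2})$. In particular, (16) contains the complete relative $1/d$ correction to the linear current response of (1).*

Indeed, both currents are given by

$$
\tfrac12\int dk\,(\partial_A\varepsilon_k)\,{\rm tr}\,\sigma_xG_k(\tau,\tau^+),
$$

evaluated with $G^{\rm D}_k$ and with $G_k$, respectively. The factor $\partial_A\varepsilon_k$ is $O(1)$ in the sense of (11). Theorem 2 holds in each order in $A$, so the assertion follows from the Cauchy–Schwarz inequality. The argument also covers every order of the nonlinear response.

It is instructive to locate the vertex correction in (16). In the single-site theory $b$ vanishes because the velocity is odd in $k$ [23]. In the dimer, $\eta_k$ has an odd part, so $b$ acquires an inter-site component of order $Z^{-1/4}$. The corresponding element of $\Xi$ contains two crossing lines and is of order $Z^{-1/2}$. Hence $b^T\Xi b$ is of order $1/Z$.

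For spinless fermions the leading part of this element is the Fock vertex $-U'$. It yields the first rung of the ladder summed in Ref. [4]. For the Hubbard model the leading part consists of two local vertices joined by two inter-site propagators. This is a dynamical current vertex, which has no counterpart at order $1/d$ in the spinless model.

## V. Discussion

Ref. [4] asked how an infinite-dimensional result can be improved by $1/d$ corrections without losing consistency, and answered the question for a self-energy that is real at $d=\infty$. The present construction answers it for all models (1), among them the Hubbard and extended Hubbard models. It requires one ordinary two-site impurity problem. Causality and the identity (17) hold at any coupling, and the $1/d$ corrections to one-particle properties and to the current response are complete.

The limits of the result are as follows. Theorems 2 and 3 are statements about each order of perturbation theory at $T>0$ and finite times. Their constants are not uniform in the order, and they do not control the dc limit. Gauge invariance has been established for uniform fields only, and the positivity of ${\rm Re}\,\sigma(\omega)$ has not been proved. For the spinless model itself, the scheme of Ref. [4] has the smaller remainder $O(Z^{-2})$.

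No numerical solution has been attempted. In $d=3$ the mean of $\kappa^2|u_k|^2$ is $2/\sqrt Z\approx0.8$. The cutoff in (4) is then active in a sizable part of the Brillouin zone, so the quantitative accuracy there remains to be tested.

## Appendix A: The self-energy in order $1/Z$

Put $\zeta=Z^{-1/2}\sum_\mu e^{ik_\mu}=\sqrt Z\,u_k/2$. All moments of $\zeta$ are bounded uniformly in $d$.

A propagator is called *smooth* if it has two properties. First, it depends on $k$ only through $\zeta$, with the sublattice parity $G(-\zeta)=\sigma_zG(\zeta)\sigma_z$. Second, each of its coefficients and all their derivatives in $\zeta,\bar\zeta$ are bounded by polynomials in $|\zeta|$, uniformly in $d$ and in the times.

The free propagator is smooth. At $A=0$ it is bounded by one, and $\partial_\varepsilon G_0=G_0\sigma_xG_0$. The expansion in $A$ only adds polynomials in $\zeta,\bar\zeta$.

For an off-diagonal block matrix $X$, let $u\circ X$ have the blocks $uX_{12}$ and $\bar uX_{21}$. The local propagator and the propagators on a bond of orientation $s=\pm$ are

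$$
g=\int dk\,G_k,\qquad y_s=\int dk\;\bar u_{sk}\circ G_k^{\rm off}=O(Z^{-1/2}).
$$

Let $\Sigma^{(0)}[g]$ be the sum of the single-site skeleton diagrams and the full Hartree term. Consider the part of the two-site self-energy derived from the $\Phi$-diagrams with $w=4$. Denote its diagonal and off-diagonal parts by $D[g,y,V]$ and $N[g,y,V]$. They contain four and three crossing lines, respectively. Under $y\to\kappa y$, $V\to\kappa^2V$ they are therefore multiplied by $\kappa^4$ and $\kappa^3$.

**Lemma 2.** *For smooth $G$, the exact skeleton self-energy is*

$$
\Sigma_k[G]=\Sigma^{(0)}[g]+d\sum_{s=\pm}\Big(D[g,y_s,V]+u_{sk}\circ N[g,y_s,V]\Big)+O(Z^{-3/2}). \tag{A1}
$$

The counting is the standard one [1,6]. A proof with control of the remainder follows. It uses Lindeberg's replacement method [24].

*Cuts.* The nearest-neighbor interaction equals $U f(r)f(-r)$, where $f(r)=Z^{-1/2}$ for $|r|=1$ and $f(r)=0$ otherwise. The Fourier transform of $f$ is $\zeta+\bar\zeta$. Replace each interaction line by two antiparallel auxiliary lines $f$. Close the self-energy diagram by a line $l_0$ with momentum $k$, and set the Hartree diagram aside.

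Every vertex now has two incoming and two outgoing lines. Hence any division of the vertices into two nonempty sets cuts an even number of lines. It cannot cut exactly two:

- Two fermion lines are excluded by the skeleton property.
- Auxiliary lines are cut in pairs. If only one pair is cut, the interaction line is a bridge. The two fermion lines at either end of it then form a cut, unless that end is a tadpole. Tadpoles at both ends give the Hartree diagram.

Thus every cut contains at least four lines.

*Momentum average.* Fix all times and internal indices. The diagram is the average, at given $k$, of $F=\prod_{l\ne l_0}F_l(\zeta_l)$ with smooth factors $F_l$. The vector $(\zeta_l)$ equals $\sum_\mu X_\mu$, where $X_\mu=(Z^{-1/2}e^{ik_{l\mu}})_l$. Different directions $\mu$ are independent. In each direction the momenta are uniformly distributed subject to conservation at the vertices.

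Define $Y_\mu$ in the same way with independent momenta on all lines. The average of $F(\sum Y_\mu)$ is the local diagram.

The conditional average of $\exp(i\sum_{l\ne l_0}n_lk_{l\mu})$ vanishes unless the integers $n_l$ are the differences along the lines of an integer function $x$ on the vertices. In that case it equals $e^{-in_0k_\mu}$, where $n_0$ is the difference along $l_0$. Each level set of a nonconstant $x$ defines a cut, so

$$
\sum_{l\ne l_0}|n_l|\ge3(\max x-\min x).
$$

The moments of $X_\mu$ and $Y_\mu$ therefore agree through degree two. Through degree four they differ only if, up to a constant, $x$ is the indicator of a vertex set $P$ whose cut has exactly four lines. The degree of that moment is $j=3$ if $l_0$ is in the cut. Otherwise it is $j=4$, and $n_0=0$.

*Replacement.* Let $Q_\mu=\sum_{\nu<\mu}X_\nu+\sum_{\nu>\mu}Y_\nu$. Then

$$
F\big(\textstyle\sum X\big)-F\big(\sum Y\big)=\displaystyle\sum_\mu\left[F(Q_\mu+X_\mu)-F(Q_\mu+Y_\mu)\right].
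$$

Expand each bracket to fourth order about $Q_\mu$. The remainders sum to $d\cdot O(Z^{-5/2})$. The average at given $k$ is thus

$$
\sum_P\sum_\mu Z^{-j/2}e^{-in_0k_\mu}a_{P\mu}+O(Z^{-3/2}). \tag{A2}
$$

Here $a_{P\mu}$ is the conditional average of $\partial_PF(Q_\mu)$. The operator $\partial_P$ differentiates once on each cut line other than $l_0$, with respect to $\zeta_l$ if $n_l=1$ and $\bar\zeta_l$ if $n_l=-1$.

Let $a_P$ be the average of $\partial_PF(\sum Y)$. The same replacement, carried to second order, gives $a_{P\mu}-a_P=O(Z^{-1/2})$. For $j=4$, replacing $a_{P\mu}$ by $a_P$ in (A2) therefore costs $O(Z^{-3/2})$.

For $j=3$, note that $a_{P\mu}$ depends only on $k_1,\dots,k_{\mu-1}$. The terms $\xi_\mu=e^{\mp ik_\mu}(a_{P\mu}-a_P)$ are thus martingale differences. Burkholder's inequality [25],

$$
\Big\|\sum_\mu\xi_\mu\Big\|_q\le C_q\Big(\sum_\mu\|\xi_\mu\|_q^2\Big)^{1/2}\qquad(q\ge2),
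$$

shows that their sum is $O(1)$. The cost is again $O(Z^{-3/2})$.

Finally, $a_P$ factorizes over the lines. An uncut line gives its local value. For a cut line, expansion in the first component of the momentum gives

$$
Z^{-1/2}\int dk\,\partial_\zeta F_l=\int dk\,e^{-ik_1}F_l+O(Z^{-1}),
$$

and similarly for $\partial_{\bar\zeta}$. The integral on the right is the nearest-neighbor value of the line. The resulting total error is $O(Z^{-3/2})$.

Thus (A2) is the sum of all placements of the diagram on two adjacent sites with four crossing lines. Both orientations occur, since the complement of $P$ occurs along with $P$. This is (A1).

## Appendix B: General derivation of Theorem 2

*Stability.* In every skeleton diagram the momentum of each fermion line is uniformly distributed, and the interaction lines are bounded. By Hölder's inequality, if $G$ and $G'$ are $O(1)$ and differ by $O(Z^{-p})$, then $\Sigma[G]-\Sigma[G']=O(Z^{-p})$. Order $n$ in $\lambda$ of this difference involves only lower orders of $G-G'$.

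Induction on $n$ then shows that the exact $G$ is $O(1)$. It also shows that any $\tilde G=O(1)$ with

$$
\tilde G=G_0+G_0\tilde\Sigma\tilde G,\qquad \tilde\Sigma=\Sigma[\tilde G]+O(Z^{-p}) \tag{B1}
$$

satisfies $\tilde G-G=O(Z^{-p})$. The same holds with $\Sigma^{(0)}$ in place of $\Sigma$. It therefore suffices to find a solution of (B1) with $p=3/2$ that is close to $G^{\rm D}$.

*Sizes.* Fix the orientation $s$. Split $S=S_d+S_o$ and $\bar G=\bar G_d+\bar G_o$ into diagonal and off-diagonal blocks. The diagonal blocks are $O(1)$, and

$$
\bar G_o=O(Z^{-1/4}),\qquad S_o=O(Z^{-3/4}). \tag{B2}
$$

This follows by induction on the order in $\lambda$. Suppose the bounds on $\bar G$ hold below order $n$. Every diagram for $S_o$ has at least three crossing lines, with $U'=O(Z^{-1/2})$ counting twice. This gives the bounds on $S$ through order $n$. Then $R_\theta^\dagger G_{k\theta}R_\theta$ is independent of $\theta$ up to $O(Z^{-3/4})$. Since $\eta_k=O(Z^{-1/4})$, the bounds on $\bar G$ follow in order $n$.

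*Phase average.* Define

$$
\tilde\Sigma^s_k=S_d+\kappa u_{sk}\circ S_o,\qquad \tilde G^s=(G_0^{-1}-\tilde\Sigma^s)^{-1}.
$$

This propagator is smooth. The difference $\delta=R_\theta^\dagger SR_\theta-\tilde\Sigma^s_k$ is $O(Z^{-3/4})$. Its $\theta$-average is $(\eta-\kappa u)\circ S_o$. This is smaller than any power of $1/Z$, because $|\eta-\kappa u|\le|\kappa u|^r$ for every $r\ge1$ and $\kappa u=O(Z^{-1/4})$.

Expansion in $\delta$ gives

$$
R_\theta^\dagger G_{k\theta}R_\theta=\tilde G^s+\tilde G^s\delta\,\tilde G^s+O(Z^{-3/2}).
$$

Let $\tilde g^s$ and $\tilde y^s_s$ be the local and bond propagators of $\tilde G^s$. Averaging yields

$$
G^s_k=\tilde G^s_k+O(Z^{-3/2}),\qquad \bar G_d=\tilde g^s+O(Z^{-3/2}),\qquad \bar G_o=\kappa\tilde y^s_s+O(Z^{-3/4}). \tag{B3}
$$

*Dimer diagrams.* Insert (B3) into the skeleton series of the dimer. The Hartree terms with $U'$ and $U-U'$ add up to the full Hartree term. The diagrams with $w\ge6$ contribute $O(Z^{-3/2})$ to $S_d$ and $O(Z^{-5/4})$ to $S_o$. The errors in (B3) contribute no more than that. By the homogeneity of $D$ and $N$,

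$$
S_d=\Sigma^{(0)}[\tilde g^s]+\kappa^4D[\tilde g^s,\tilde y^s_s,V]+O(Z^{-3/2}),\qquad S_o=\kappa^3N[\tilde g^s,\tilde y^s_s,V]+O(Z^{-5/4}).
$$

With $\kappa^4=2d$ this becomes

$$
\tilde\Sigma^s_k=\Sigma^{(0)}[\tilde g^s]+2d\Big(D[\tilde g^s,\tilde y^s_s,V]+u_{sk}\circ N[\tilde g^s,\tilde y^s_s,V]\Big)+O(Z^{-3/2}). \tag{B4}
$$

*Two orientations.* The second term in (B4) is $O(1/Z)$. Both $\tilde G^+$ and $\tilde G^-$ therefore solve the local Dyson equation up to $O(1/Z)$. By stability they differ by $O(1/Z)$, and so do $\tilde\Sigma^+$ and $\tilde\Sigma^-$.

Put $\tilde\Sigma=(\tilde\Sigma^++\tilde\Sigma^-)/2$, and let $\tilde G$ be the corresponding smooth propagator. Terms linear in the difference between the orientations cancel in the average. Hence

$$
\tfrac12(\tilde G^++\tilde G^-)=\tilde G+O(Z^{-2}),\qquad \tfrac12\sum_s\Sigma^{(0)}[\tilde g^s]=\Sigma^{(0)}[\tilde g]+O(Z^{-2}).
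$$

Moreover, $\tilde y_s^s-\tilde y_s=O(Z^{-3/2})$ by the Cauchy–Schwarz inequality. The arguments of $D$ and $N$ in (B4) may thus be replaced by $\tilde g$ and $\tilde y_s$ at a cost $O(Z^{-2})$.

The average of (B4) over $s$ is now the right-hand side of (A1) for $\tilde G$. So (B1) holds with $p=3/2$, and (B3) gives $G^{\rm D}=G+O(Z^{-3/2})$.

*Grand potential.* Per two sites, the exact theory has $\lambda\partial_\lambda(\beta\Omega)=\frac12\int dk\,{\rm Tr}\,\Sigma_kG_k$. By the stationarity of (8), the scheme has $\lambda\partial_\lambda(\beta\Omega)=\frac12\langle{\rm Tr}\,SG_{k\theta}\rangle$. Expanding in $\delta$ and averaging over $s$ turns the latter into

$$
\tfrac12\int dk\,{\rm Tr}\,\tilde\Sigma_k\tilde G_k+O(Z^{-3/2}).
$$

The two derivatives therefore agree up to $O(Z^{-3/2})$. The grand potentials coincide at $\lambda=0$, which completes the proof.

## Appendix C: Existence of a causal solution

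The argument follows the fixed-point strategy used in Ref. [20] for iterated perturbation theory. Consider the pairs $(\Delta,\bar n)$ with $\bar n\in[0,m]^2$ and

$$
\Delta(z)=\int\frac{d\rho(\omega)}{z-\omega},
$$

where $\rho$ is a positive matrix measure of total weight at most $t^2$. This set is convex. By Helly's theorem it is compact under locally uniform convergence in ${\rm Im}\,z>0$.

Expand the impurity partition function, divided by that of the bath, in powers of $\Delta$. Do the same for the numerators of $G_{\rm imp}$ and of the densities. The term of order $n$ contains a factor $(n!)^{-2}$ and an $n\times n$ determinant of functions $\Delta(\tau)$, which are bounded by $t^2$. By Hadamard's inequality the term is at most $C^nn^{n/2}/(n!)^2$. The series therefore converge uniformly on the set. By the Peierls–Bogoliubov inequality, the denominator is at least the partition function of the isolated dimer.

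Since $|\Delta(i\omega_n)|\le t^2/|\omega_n|$, convergence of baths implies convergence of $\Delta(\tau)$ in $L^2$. Hence the densities and the values $G_{\rm imp}(i\omega_n)$ depend continuously on $(\Delta,\bar n)$.

Finite baths are dense in the set. For them the spectral measure of $G_{\rm imp}$ is normalized. Its second moment is uniformly bounded, because $[H_{\rm imp},c]$ is uniformly bounded in norm. Normalization and the causality of $S$ therefore persist for all baths. The functions $G_{\rm imp}(z)$ form a normal family and are determined by their Matsubara values, so their dependence on the bath is continuous for all ${\rm Im}\,z>0$.

It follows that $S$ and the new bath depend continuously on $(\Delta,\bar n)$. By Lemma 1 and (10), the new bath together with the impurity densities lies in the same set. The Schauder–Tychonoff theorem gives a fixed point, and at this point both equalities in (7) hold.
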